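\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathrm{V}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Pkl}{\mathcal{P}_\kappa(\lambda)}
\newcommand{\ISP}{\mathrm{ISP}}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\pair}[2]{{\prec}#1,#2{\succ}}
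\newcommand{\code}[1]{\ulcorner #1\urcorner}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=0.9cm}

\title{Optimal Hypotheses for Forcing Generalized Tree Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E55, 03E35, 03E57, 03E05}
\keywords{Generalized tree properties, ineffability, Martin's Maximum, extender algebra}

\begin{document}

\begin{abstract}
We show that, for every cardinal $\lambda\geq\kappa$, the iterations studied by Holy, L\"ucke and Njegomir force the tree property $\ISP(\kappa,\lambda)$ if and only if $\kappa$ is $\lambda$-ineffable. This removes their assumption $\lambda=\lambda^{<\kappa}$. We then turn to arbitrary standard iterations. Viale and Wei\ss\ proved that forcing $\PFA$ in this way requires a strongly compact cardinal, and left open whether it requires a supercompact one. Assuming an iterability hypothesis, we show that it does not: every measurable limit of supercompact cardinals can be turned into $\omega_2$ by a standard iteration that forces Martin's Maximum. The consistency of this hypothesis with supercompact cardinals is open.
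\end{abstract}

\maketitle

\section{Introduction}

Several large cardinal properties split into inaccessibility and a combinatorial principle that can also hold at $\omega_2$. For supercompactness, the relevant principle comes from work of Menachem Magidor. Let $\kappa$ be regular and uncountable, and let $\lambda\geq\kappa$ be a cardinal. A \emph{$\Pkl$-list} is a sequence $\langle d_a\mid a\in\Pkl\rangle$ with $d_a\subseteq a$ for all $a$. An \emph{ineffable branch} of this list is a set $D\subseteq\lambda$ such that $d_a=D\cap a$ for stationarily many $a$. The cardinal $\kappa$ is \emph{$\lambda$-ineffable} if every $\Pkl$-list has an ineffable branch. By \cite{Magidor74}, $\kappa$ is supercompact if and only if it is $\lambda$-ineffable for all $\lambda\geq\kappa$.

Following Christoph Wei\ss\ \cite{Weiss}, a list is \emph{slender} if, for all sufficiently large $\theta$, club many $X\in\Pow_\kappa(\HH(\theta))$ satisfy $b\cap d_{X\cap\lambda}\in X$ for every countable $b\subseteq\lambda$ in $X$. The principle $\ISP(\kappa,\lambda)$ says that every slender $\Pkl$-list has an ineffable branch. It is usually forced with iterations of the following kind. Recall that a pair $W_0\subseteq W_1$ of models has the \emph{$\omega_1$-approximation property} if $W_0$ contains every $u\in W_1$ that is a subset of an element of $W_0$ and satisfies $u\cap z\in W_0$ for all $z$ countable in $W_0$.

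\begin{definition}\label{def:approx}
A forcing iteration $\langle\PP_\alpha\mid\alpha\leq\kappa\rangle$ of inaccessible length $\kappa$ is \emph{approximating} if the following statements hold for all inaccessible $\nu\leq\kappa$:\footnote{Conditions are defined only on their supports. Hence $\PP_\kappa\cap\HH(\nu)=\PP_\nu$ for these $\nu$. We write $G_\nu$ for the filter that $G$ induces on $\PP_\nu$.}
\begin{enumerate}
\item $\PP_\nu\subseteq\HH(\nu)$ is a direct limit and satisfies the $\nu$-chain condition.
\item $(\V[G_\nu],\V[G])$ has the $\omega_1$-approximation property whenever $G$ is $\PP_\kappa$-generic over $\V$.
\end{enumerate}
\end{definition}

Mitchell's forcing \cite{Mitchell} is an example that turns $\kappa$ into $\omega_2$ (see \cite[Section 5]{Weiss}). Peter Holy, Philipp L\"ucke and Ana Njegomir repaired and strengthened a theorem of Wei\ss\ by showing that approximating iterations force $\ISP(\kappa,\lambda)$ if $\kappa$ is $\lambda$-ineffable and $\lambda=\lambda^{<\kappa}$ (see \cite[Theorem 10.2 and Lemma 8.6]{HLN}). For other $\lambda$, their result needs $\lambda^{<\kappa}$-ineffability, which does not follow from $\lambda$-ineffability by a theorem of Yoshihiro Abe \cite{Abe}. Our first result, proved in $\ZFC$, gives the exact hypothesis for every $\lambda$.

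\begin{theorem}\label{thm:A}
Given an approximating iteration of length $\kappa$ and a cardinal $\lambda\geq\kappa$, the following statements are equivalent:
\begin{enumerate}
\item $\kappa$ is $\lambda$-ineffable.
\item Every condition in $\PP_\kappa$ forces $\ISP(\kappa,\lambda)$.
\item Some condition in $\PP_\kappa$ forces $\ISP(\kappa,\lambda)$.
\end{enumerate}
\end{theorem}

The new implication is the one from (i) to (ii). The converse is essentially due to Matteo Viale and Wei\ss\ \cite[Section 6]{VW}.

It is natural to ask whether the large cardinal hypothesis remains optimal when the restrictions on the iteration are dropped. In \cite{VW}, a \emph{standard iteration of length $\kappa$} is the direct limit of an iteration $\langle\PP_\alpha\mid\alpha<\kappa\rangle$ that takes direct limits stationarily often and satisfies $|\PP_\alpha|<\kappa$ for all $\alpha<\kappa$. Viale and Wei\ss\ show that $\PFA$ implies $\ISP(\omega_2,\lambda)$ for all $\lambda\geq\omega_2$, and they obtain the following lower bounds.

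\begin{theorem}[{\cite[Section 6]{VW}}]\label{thm:VW}
Let $\kappa$ be inaccessible. If a standard iteration of length $\kappa$ forces $\ISP(\kappa,\lambda)$ for all $\lambda\geq\kappa$, then $\kappa$ is strongly compact. If the iteration is also proper, then $\kappa$ is supercompact.
\end{theorem}

They leave open whether properness can be omitted, and they record an obstruction to their method found by Hiroshi Sakai \cite[Theorem 6.12]{VW}. Our second result shows that properness cannot be omitted if the universe is sufficiently iterable. The hypothesis $\IH(U)$ is stated in Definition \ref{def:IH}. It asks for arbitrarily large Woodin cardinals of $\Ult(\V,U)$ at which this model is iterable in all generic extensions of $\V$.

\begin{theorem}\label{thm:B}
Let $\kappa$ be a limit of supercompact cardinals that carries a normal measure $U$ satisfying $\IH(U)$. Then there is a standard iteration of length $\kappa$ that forces $\kappa=\omega_2$ and Martin's Maximum $\MM$. In particular, it forces $\ISP(\kappa,\lambda)$ for all $\lambda\geq\kappa$.
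\end{theorem}

The least measurable limit of supercompact cardinals is not supercompact \cite{Menas}. Granting iterability, the large cardinal hypothesis for forcing $\ISP$, $\PFA$ or $\MM$ can therefore be lowered below supercompactness, and the first bound in Theorem \ref{thm:VW} is attained (see Corollary \ref{cor:exact}). We stress that Theorem \ref{thm:B} is conditional. We do not know whether its hypotheses are jointly consistent, so it does not settle the problem of Viale and Wei\ss\ outright. It does show that a positive solution would refute $\IH(U)$ for all normal measures $U$ on the least measurable limit of supercompact cardinals.

The paper is organized as follows. Section \ref{sec:lemmas} proves two lemmas about lists. Sections \ref{sec:forward} and \ref{sec:converse} contain the two directions of Theorem \ref{thm:A}. In Section \ref{sec:genericity}, we use Woodin's extender algebra to pass from arbitrary outer models to forcing extensions. Section \ref{sec:MM} combines this with an iteration theorem of Andreas Lietz to prove Theorem \ref{thm:B}. Section \ref{sec:questions} lists two questions.

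\section{Two lemmas}\label{sec:lemmas}

Fix an uncountable regular cardinal $\kappa$ and a cardinal $\lambda\geq\kappa$. Let $\mathcal{C}$ be the club of all $a\in\Pkl$ such that $\nu_a=a\cap\kappa$ is an infinite ordinal and $a$ is closed under the G\"odel pairing function $\pair{\cdot}{\cdot}$ and its inverses. For a partial function $g$ on the ordinals, let $\code{g}$ be the set of all $\pair{i}{g(i)}$ with $i$ in the domain of $g$.

\begin{lemma}\label{lem:constant}
Let $S\subseteq\mathcal{C}$ be stationary. For $a\in S$, let $g_a$ be a partial function from some $\gamma_a<\nu_a$ to $a$. If there is a $D\subseteq\lambda$ with $\code{g_a}=D\cap a$ for all $a\in S$, then the map $a\mapsto g_a$ is constant on a stationary subset of $S$.
\end{lemma}

\begin{proof}
By pressing down, we may assume that $\gamma_a=\gamma$ for all $a\in S$. The set $S$ is directed, and $a\subseteq a'$ implies $g_a\subseteq g_{a'}$. So $g=\bigcup_{a\in S}g_a$ is a partial function on $\gamma$ with $\code{g}=D$. Hence $|D|<\kappa$, and $g_a=g$ whenever $D\subseteq a\in S$.
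\end{proof}

In \cite[Lemma 5.10]{HLN}, closure under small subsets is obtained from a bijection between $\Pkl$ and $\lambda$. The next lemma takes the place of this bijection. It is a form of the strong normality of the ineffability ideal; compare Toshimichi Usuba's study \cite{Usuba} of this ideal for $\cof(\lambda)<\kappa$. Given $F:\Pkl\to\Pkl$, let $A_F$ be the set of all $a\in\mathcal{C}$ such that $\nu_a$ is inaccessible and $F(b)\subseteq a$ for all $b\in\Pow_{\nu_a}(a)$.

\begin{lemma}\label{lem:closure}
Let $\kappa$ be inaccessible and $\lambda$-ineffable, let $F:\Pkl\to\Pkl$, and let $c_a\subseteq a$ for all $a\in A_F$. Then there is an $E\subseteq\lambda$ such that $c_a=E\cap a$ for stationarily many $a\in A_F$.
\end{lemma}

\begin{proof}
Enlarging $F$, we may assume that $\sup(b\cap\kappa)\in F(b)$ for all $b$. Let $\mathcal{C}'$ be the club of all $a\in\mathcal{C}$ such that $\nu_a$ is an uncountable strong limit cardinal. Every $a\in\mathcal{C}'\setminus A_F$ has a subset $b_a$ with $|b_a|<\nu_a$ and $F(b_a)\nsubseteq a$. If $\nu_a$ is regular, this holds by the definition of $A_F$. Otherwise, take a short cofinal subset of $\nu_a$. Let $g_a$ be the increasing enumeration of $b_a$.

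Extend the given sequence to a list with $c_a=\code{g_a}$ for $a\in\mathcal{C}'\setminus A_F$, and let $E$ be an ineffable branch of this list. Suppose that $c_a=E\cap a$ for stationarily many $a\in\mathcal{C}'\setminus A_F$. By Lemma \ref{lem:constant}, there is a $b$ with $b_a=b$ for stationarily many $a$. One of these $a$ includes $F(b)$, a contradiction. So $E$ is as required.
\end{proof}

\section{Forcing the tree property}\label{sec:forward}

This section proves that (i) implies (ii) in Theorem \ref{thm:A}. As in \cite[Section 10]{HLN}, we first choose conditions in the whole iteration that identify entries of the list with names for initial segments, and then guess these names. We use the following standard consequence of the $\kappa$-chain condition: if $p$ forces that $\dot C$ is a club in $\Pkl$, then $p$ forces that $\dot C$ includes a fixed ground model club.

\begin{theorem}\label{thm:forward}
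If $\kappa$ is $\lambda$-ineffable, then every approximating iteration of length $\kappa$ forces $\ISP(\kappa,\lambda)$.
\end{theorem}

\begin{proof}
Write $\PP=\PP_\kappa$. Suppose that $p\in\PP$ forces that $\dot d$ is a slender $\Pkl$-list without an ineffable branch. After strengthening $p$, we can fix a regular $\vartheta>\lambda$ and a name $\dot C$ that $p$ forces to be a club in $\Pow_\kappa(\HH(\vartheta))$ witnessing slenderness. Fix a bijection $f:\kappa\to\HH(\kappa)$ with $f[\nu]=\HH(\nu)$ for all inaccessible $\nu<\kappa$. Let $\theta$ be a sufficiently large regular cardinal. Hulls are taken in $\HH(\theta)$, expanded by a well-order and constants for $\kappa,\lambda,\vartheta,\PP,p,f,\dot d$ and $\dot C$. Since $\kappa$ is inaccessible,
\[F(b)=\lambda\cap\mathrm{Hull}(\Pow(b))\]
defines a function from $\Pkl$ to $\Pkl$.

\begin{claim*}
If $a\in A_F$, then $p$ forces that $\dot d_a\in\V[\dot G_{\nu_a}]$.
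\end{claim*}

\begin{proof}[Proof of the Claim]
Set $\nu=\nu_a$, and let $X$ be the directed union of the sets $\mathrm{Hull}(\Pow(b))$ for $b\in\Pow_\nu(a)$. Then $X\prec\HH(\theta)$, $|X|<\kappa$, $\Pow_\nu(a)\subseteq X$ and $X\cap\lambda=a$. It follows that $X\cap\HH(\kappa)=f[\nu]=\HH(\nu)$.

Let $G$ be $\PP$-generic with $p\in G$, and set $d=\dot d^G$. Every antichain of $\PP$ that lies in $X$ is a subset of $X$, so $X[G]\cap\lambda=a$. Moreover, $X[G]$ is an elementary submodel of $\HH(\theta)^{\V[G]}$ of size less than $\kappa$ that contains $\dot C^G$ and has transitive intersection with $\kappa$. Therefore $X[G]\cap\HH(\vartheta)^{\V[G]}\in\dot C^G$, and so
\begin{equation}\label{eq:slender}
b\cap d_a\in X[G]\quad\text{for all countable $b\subseteq\lambda$ in $X[G]$.}
\end{equation}

Next, if $y\in\Pow_\nu(a)^{\V}$ and $u\subseteq y$, then
\begin{equation}\label{eq:same}
u\in X[G]\iff u\in\V[G_\nu].
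\end{equation}
Indeed, $X$ contains a bijection between $y$ and $|y|$, so it suffices to check this when $y$ is an ordinal below $\nu$. By the $\kappa$-chain condition, every nice $\PP$-name in $X$ for a subset of $y$ lies in $X\cap\HH(\kappa)=\HH(\nu)$, and hence is a $\PP_\nu$-name. By the $\nu$-chain condition, every nice $\PP_\nu$-name for a subset of $y$ lies in $\HH(\nu)\subseteq X$.

Now let $z$ be countable in $\V[G_\nu]$, and set $b=z\cap a$. The $\nu$-chain condition yields $y\in\Pow_\nu(a)^{\V}$ with $b\subseteq y$. Then $b\in X[G]$ by \eqref{eq:same}, and $z\cap d_a=b\cap d_a\in X[G]$ by \eqref{eq:slender}. Another application of \eqref{eq:same} gives $z\cap d_a\in\V[G_\nu]$. The $\omega_1$-approximation property now shows that $d_a\in\V[G_\nu]$.
\end{proof}

For each $a\in A_F$, use the claim to choose a condition $r_a\leq p$ in $\PP$ and antichains $B_{a,\beta}\subseteq\PP_{\nu_a}$, for $\beta\in a$, such that
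\[r_a\Vdash\dot d_a=\{\beta\in\check a\mid \check B_{a,\beta}\cap\dot G\neq\emptyset\}.\]
Set $c_a=\{\pair{f^{-1}(s)}{\beta}\mid\beta\in a,\ s\in B_{a,\beta}\}\subseteq a$. By Lemma \ref{lem:closure}, there are $E\subseteq\lambda$ and a stationary $S\subseteq A_F$ with $c_a=E\cap a$ for all $a\in S$. For $\beta<\lambda$, set
\[B_\beta=\{s\in\PP\mid\pair{f^{-1}(s)}{\beta}\in E\}.\]
If $\beta\in a\in S$, then $B_\beta\cap\HH(\nu_a)=B_{a,\beta}$. Since $S$ is unbounded, $B_\beta$ is an antichain, and hence $|B_\beta|<\kappa$. After intersecting $S$ with a club, we may therefore assume that $B_\beta=B_{a,\beta}$ whenever $\beta\in a\in S$.

Let $\dot D$ name the set of all $\beta<\lambda$ such that the generic filter meets $B_\beta$. Then $r_a\Vdash\dot d_a=\dot D\cap\check a$ for all $a\in S$. On the other hand, $p$ forces that $\dot D$ is not an ineffable branch of $\dot d$. So there is a club $C\in\V$ such that $p\Vdash\dot d_a\neq\dot D\cap\check a$ for all $a\in C$. Any $a\in S\cap C$ gives a contradiction.
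\end{proof}

\section{On a theorem by Viale and Wei\ss}\label{sec:converse}

We now show that (iii) implies (i) in Theorem \ref{thm:A}. The method is that of \cite[Section 6]{VW}. We include the argument because we need it for each single $\lambda$ and under the hypotheses of Definition \ref{def:approx}.

\begin{theorem}\label{thm:converse}
Let $G$ be generic for an approximating iteration of length $\kappa$. If $\ISP(\kappa,\lambda)$ holds in $\V[G]$, then $\kappa$ is $\lambda$-ineffable in $\V$.
\end{theorem}

\begin{proof}
Work in $\V[G]$. We first note that a list $d$ is slender if each $d_a$ has the form $z\cap a$ with $z\in\V$. Indeed, the $\kappa$-chain condition and the inaccessibility of $\kappa$ in $\V$ imply that club many $X\in\Pow_\kappa(\HH(\theta))$ are closed under intersections and have the following property: every countable $b\subseteq\lambda$ in $X$ is included in some $y\in\V$ with $y\cup\Pow(y)^{\V}\subseteq X$. For such $X$, $b$ and $y$, and for $z\in\V$, we have $b\cap z\cap X=b\cap(z\cap y)\in X$. All lists below have this form.

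Next, some $\nu<\kappa$ is inaccessible in $\V$. Otherwise, for club many $a\in\mathcal{C}$, there is a cofinal function $g_a\in\V$ from an ordinal below $\nu_a$ to $\nu_a$. An ineffable branch for the sets $\code{g_a}$ makes $g_a$, and hence $\nu_a$, constant on a stationary set by Lemma \ref{lem:constant}. This is impossible. Fix such a $\nu$.

\begin{claim*}
If $u\subseteq\lambda$ and $u\cap z\in\V$ for all $z\in\V$ with $|z|^{\V}\leq\nu$, then $u\in\V$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Since $|\PP_\nu|\leq\nu$ in $\V$, every countable set of ordinals in $\V[G_\nu]$ is included in such a $z$. So $u\in\V[G_\nu]$ by the $\omega_1$-approximation property. Suppose that $u=\dot u^{G_\nu}$ and that $s_0\in G_\nu$ forces $\dot u$ to be a new subset of $\lambda$. In $\V$, choose for each $s\leq s_0$ in $\PP_\nu$ an ordinal whose membership in $\dot u$ is not decided by $s$. If $z$ is the set of these ordinals, then no extension of $s_0$ decides $\dot u\cap\check z$. Hence $u\cap z\notin\V$, a contradiction.
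\end{proof}

Let $\langle c_a\mid a\in\Pkl^{\V}\rangle$ be a list in $\V$. For $a\in\mathcal{C}\setminus\V$ with $\nu\in a$, the claim yields a function $e_a\in\V$ from an ordinal $\leq\nu$ to $\lambda$ with $\ran(e_a)\cap a\notin\V$. Set $g_a=e_a\cap(a\times a)$ and $d_a=\code{g_a}=\code{e_a}\cap a$ for these $a$. Set $d_a=c_a$ for $a\in\V$, and $d_a=\emptyset$ in all other cases. Let $D$ be an ineffable branch of $d$, and let $S=\{a\mid d_a=D\cap a\}$.

Suppose that $S\setminus\V$ is stationary. By Lemma \ref{lem:constant}, there is a $g$ with $g_a=g$ for stationarily many $a\in S\setminus\V$. Cover $\ran(g)$ by some $y\in\Pkl^{\V}$, and choose such an $a$ with $y\subseteq a$. Then $\ran(e_a)\cap a=\ran(g)\subseteq y\subseteq a$. So $\ran(e_a)\cap a=\ran(e_a)\cap y\in\V$, a contradiction.

Thus $S\cap\V$ is stationary. Every subset $z\in\V$ of $\lambda$ with $|z|^{\V}\leq\nu$ is included in some $a\in S\cap\V$, and then $D\cap z=c_a\cap z\in\V$. By the claim, $D\in\V$, and therefore $S\cap\V\in\V$. This set contains closure points of every function from $\Pow_\omega(\lambda)$ to $\Pkl$ in $\V$, so it is stationary in $\V$. Hence $D$ is an ineffable branch of the given list.
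\end{proof}

This completes the proof of Theorem \ref{thm:A}. Applied to Mitchell's forcing, it transfers the example of \cite{Abe} to $\omega_2$.

\begin{corollary}
If $\kappa$ is $\lambda$-ineffable but not $\lambda^{<\kappa}$-ineffable, then there is a forcing extension in which $\kappa=\omega_2$, $\ISP(\omega_2,\lambda)$ holds and $\ISP(\omega_2,\lambda^{\omega_1})$ fails. \qed
\end{corollary}

\section{Genericity iterations}\label{sec:genericity}

A short extender $E$ is \emph{nice} if its length $\lh(E)$ is inaccessible and $\V_{\lh(E)}\subseteq\Ult(\V,E)$. Let $\mathcal{E}(\gamma,\delta)$ be the set of nice extenders in $\V_\delta$ with critical point above $\gamma$. Consider an iteration tree on an inner model $M$, with models $M_\alpha$, extenders $E_\alpha$ and embeddings $i_{\alpha,\beta}$ (see \cite{MS}). We call it \emph{normal in $(\gamma,\delta)$} if the following statements hold:
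\begin{enumerate}
\item $E_\alpha\in i_{0,\alpha}(\mathcal{E}(\gamma,\delta)^M)$, and the lengths $\lh(E_\alpha)$ are non-decreasing.
\item $E_\alpha$ is applied to $M_\beta$ for the least $\beta$ with $\crit(E_\alpha)<\lh(E_\beta)$.
\end{enumerate}
The model $M$ is \emph{iterable in $(\gamma,\delta)$} if, for every ordinal $\theta$, there is a strategy that chooses cofinal branches at limit stages and keeps all models well-founded in all such trees of length at most $\theta$.

\begin{definition}\label{def:IH}
Given a normal measure $U$ and $M=\Ult(\V,U)$, we let $\IH(U)$ denote the following statement: for every ordinal $\gamma$, there is a Woodin cardinal $\delta>\gamma$ of $M$ such that $M$ is iterable in $(\gamma,\delta)$ in every set-generic extension of $\V$.
\end{definition}

For large $\gamma$, the trees in question are tails of non-overlapping trees on $\V$ that begin with $U$. So, in the presence of a proper class of Woodin cardinals, $\IH(U)$ is an instance of the iterability hypotheses for $\V$ that go back to Martin and Steel \cite{MS}, asserted in generic extensions. The unrestricted branch hypotheses can fail \cite{NS}. For the present form, we know neither a refutation nor a consistency proof with supercompact cardinals.

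The next lemma is due to Hugh Woodin (see \cite{Farah} and \cite[Section 7]{Steel}). It is usually stated for countable models, so we give the proof.

\begin{lemma}[Woodin]\label{lem:Woodin}
Let $\delta$ be a Woodin cardinal of an inner model $M$ that is iterable in $(\gamma,\delta)$, where $\gamma<\delta$. For every $Z\subseteq\gamma$, there are an inner model $M'$ and an elementary $k:M\to M'$ such that $k$ is the identity on $\V^M_{\gamma+\omega}$ and $M'[Z]$ is a set-generic extension of $M'$.
\end{lemma}

\begin{proof}
Work in $M$, and consider the infinitary propositional formulas in $\V_\delta$ with letters $v_\xi$ for $\xi<\gamma$. We regard subsets of $\gamma$ as valuations. Suppose that $E\in\mathcal{E}(\gamma,\delta)$ has critical point $\nu$, that $\vec\psi$ is a $\nu$-sequence of formulas in $\V_\nu$, and that $i_E(\vec\psi)_\nu\in\V_{\lh(E)}$. Then we call
\[i_E(\vec\psi)_\nu\longrightarrow\textstyle\bigvee\vec\psi\]
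an \emph{axiom induced by $E$}. A formula is \emph{consistent} if, after collapsing $\delta$ to $\omega$, some valuation satisfies it together with all axioms. Let $\BB$ be the resulting Boolean algebra.

This algebra satisfies the $\delta$-chain condition. Indeed, given consistent formulas $\vec\psi=\langle\psi_\alpha\mid\alpha<\delta\rangle$, the Woodinness of $\delta$ yields an $E$ for which $\psi_\nu\rightarrow\bigvee_{\alpha<\nu}\psi_\alpha$ is an axiom. Hence $\psi_\nu$ is compatible with an earlier $\psi_\alpha$.

Suppose that a valuation $Z$ in an outer model satisfies all axioms. By $\Sigma^1_1$-absoluteness, every formula true of $Z$ is consistent. If $\mathcal{A}\in M$ is a maximal antichain, then $\neg\bigvee\mathcal{A}$ is an inconsistent formula, so $Z$ satisfies a member of $\mathcal{A}$. Thus the formulas true of $Z$ form an $M$-generic filter, and this filter generates $M[Z]$.

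It therefore suffices to find an iterate of $M$ all of whose axioms hold of the given $Z$. Let $\theta=|\V^M_\delta|^+$, and build a tree according to a strategy for trees of length at most $\theta+1$. If $Z$ violates an axiom of $M_\alpha$, let $E_\alpha$ be an extender of least length that induces such an axiom. Later models agree with $M_\alpha$ below rank $\lh(E_\alpha)$, so the lengths are non-decreasing and the tree can be kept normal.

Suppose that the construction reaches stage $\theta$, and let $b$ be the branch leading to $M_\theta$. For a limit point $\alpha<\theta$ of $b$, let $F_\alpha$ be the extender applied to $M_\alpha$ along $b$. Let $\vec\psi_\alpha$ be the sequence in the violated axiom for which $F_\alpha$ was chosen. Then $\vec\psi_\alpha$ belongs to the $i_{0,\alpha}(\delta)$-th rank of $M_\alpha$, and it has a preimage at an earlier node of $b$. These ranks have size less than $\theta$. By Fodor's Lemma, there are limit points $\alpha<\alpha'$ of $b$ with $i_{\alpha,\alpha'}(\vec\psi_\alpha)=\vec\psi_{\alpha'}$. Now $i_{F_\alpha}(\vec\psi_\alpha)$ has an entry at $\crit(F_\alpha)$ that is true of $Z$ and has rank below $\lh(F_\alpha)$. All later extenders used on $b$ have critical point at least $\lh(F_\alpha)$, so this formula is an entry of $\vec\psi_{\alpha'}$. But no entry of $\vec\psi_{\alpha'}$ is true of $Z$, a contradiction.
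\end{proof}

By a \emph{problem} we mean a triple $\varphi=(Y,R,\langle Y_\xi\mid\xi<\omega_1\rangle)$, where $Y$ is an ordinal, $R\subseteq Y\times Y$ and $Y_\xi\subseteq Y$. A \emph{solution} is a set $A\subseteq Y$ that meets every $Y_\xi$ and is $R$-directed: for all $x,y\in A$, there is a $z\in A$ with $z\mathrel{R}x$ and $z\mathrel{R}y$. A partial order is \emph{ssp} if it preserves all stationary subsets of $\omega_1$.

\begin{lemma}\label{lem:transfer}
Let $M$ be an inner model of $W$, and let $G\in W$ be set-generic over $M$. Assume the following:
\begin{enumerate}
\item $M[G]$ and $W$ have the same $\omega_1$, and all stationary subsets of $\omega_1$ in $M[G]$ are stationary in $W$.
\item For every $\gamma$, there is a Woodin cardinal $\delta>\gamma$ of $M$ such that $M$ is iterable in $(\gamma,\delta)$ in $W$.
\end{enumerate}
If a problem $\varphi\in M[G]$ has a solution in $W$, then, in $M[G]$, some ssp partial order forces that $\varphi$ has a solution.
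\end{lemma}

\begin{proof}
Let $A\in W$ be a solution. Choose a beth-fixed point $\gamma$ of $M$ such that $\V^M_\gamma$ contains the partial order for $G$ and a name for $\varphi$. Using an injection from $\V^M_\gamma$ to $\gamma$ in $M$, code $G$ and $A$ by a single set $Z\subseteq\gamma$. Apply Lemma \ref{lem:Woodin} in $W$ to obtain $k:M\to M'$.

The embedding $k$ lifts to $k:M[G]\to M'[G]$, and $k(\varphi)=\varphi$. The model $M'[G]$ lies between $M'$ and its generic extension $M'[Z]$. So $M'[Z]$ is a generic extension of $M'[G]$, and it contains $A$. The models $M[G]$ and $M'[G]$ have the same subsets of $\omega_1$, and $M'[Z]\subseteq W$. By (i), every stationary subset of $\omega_1$ in $M'[G]$ is stationary in $M'[Z]$. Some condition forces these facts over $M'[G]$, and the partial order below this condition is ssp and adds a solution of $\varphi$. By the elementarity of $k$, there is such a partial order in $M[G]$.
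\end{proof}

The partial order just obtained may be very large. Magidor's small embeddings allow us to shrink it.

\begin{lemma}\label{lem:shrink}
Let $\sigma$ be supercompact. If some ssp partial order forces that a problem $\varphi$ has a solution, then so does some ssp partial order in $\V_\sigma$.
\end{lemma}

\begin{proof}
Let $\BB$ be the given partial order, and let $\theta$ be sufficiently large. By \cite{Magidor71} (see also \cite[Corollary 1.3 and Lemma 3.3]{HLN}), there are $\bar\theta<\sigma$ and an elementary $\pi:\HH(\bar\theta)\to\HH(\theta)$ with $\pi(\crit(\pi))=\sigma$, $\pi(\bar\varphi)=\varphi$ and $\pi(\bar\BB)=\BB$ for some $\bar\varphi$ and $\bar\BB$. Since $\HH(\bar\theta)$ contains all relevant nice names, $\bar\BB$ is ssp and adds a solution $\bar A$ of $\bar\varphi$. Since $\crit(\pi)>\omega_1$, the set $\pi[\bar A]$ is a solution of $\varphi$.
\end{proof}

\section{Martin's Maximum without supercompactness of $\kappa$}\label{sec:MM}

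The partial orders from the previous section need not be semiproper. We iterate them with Tadatoshi Miyamoto's \emph{nice iterations} \cite{Miyamoto} and the following special case of a theorem of Lietz.

\begin{theorem}[{\cite[Section 1]{Lietz}}]\label{thm:Lietz}
Let $\langle\PP_\alpha,\dot\QQ_\beta\mid\alpha\leq\eta,\ \beta<\eta\rangle$ be a nice iteration in which every $\dot\QQ_\beta$ is forced to be ssp. If $\PP_{\alpha+2}$ forces the Strong Reflection Principle whenever $\alpha+2<\eta$, then $\PP_\eta$ preserves $\omega_1$.
\end{theorem}

We also use two standard facts. First, if $\nu$ is inaccessible and $|\PP_\alpha|<\nu$ for all $\alpha<\nu$, then the direct limit is dense in the nice limit at $\nu$, because the nested antichain defining a condition has size less than $\nu$. We identify the two limits in this case. Second, if $\sigma$ is supercompact, then there is a semiproper partial order of size $\sigma$ that forces $\sigma=\omega_2$ and $\MM$ \cite{FMS}, and hence also Todor\v{c}evi\'c's Strong Reflection Principle.

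\begin{proof}[Proof of Theorem \ref{thm:B}]
We define a nice iteration of length $\kappa$. Given $\PP_\alpha$, let $\sigma_\alpha<\kappa$ be the least supercompact cardinal above $\alpha$ and $|\PP_\alpha|$. It remains supercompact after forcing with $\PP_\alpha$.
\begin{enumerate}
\item If $\alpha$ is inaccessible and $|\PP_\beta|<\alpha$ for all $\beta<\alpha$, then $\dot\QQ_\alpha$ names the lottery sum (that is, the disjoint sum) of all ssp partial orders of rank less than $\sigma_\alpha$.
\item Otherwise, $\dot\QQ_\alpha$ names a semiproper partial order of size $\sigma_\alpha$ that forces $\sigma_\alpha=\omega_2$ and $\MM$.
\end{enumerate}
We choose all names in $\V_\kappa$. By Theorem \ref{thm:Lietz}, the iteration preserves $\omega_1$. Since $\kappa$ is Mahlo, $\PP=\PP_\kappa\subseteq\V_\kappa$ is a standard iteration, and so it satisfies the $\kappa$-chain condition. All cardinals between $\omega_1$ and $\kappa$ are collapsed, so $\PP$ forces $\kappa=\omega_2$.

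Suppose that $\PP$ does not force $\MM$. Then there are $p\in\PP$, an ordinal $\lambda$, and names $\dot\QQ$ and $\langle\dot D_\xi\mid\xi<\omega_1\rangle$ such that $p$ forces the following: $\dot\QQ$ is an ssp partial order on $\lambda$, each $\dot D_\xi$ is dense in $\dot\QQ$, and no filter meets all $\dot D_\xi$. Let $G$ be $\PP$-generic over $\V$ with $p\in G$, let $h$ be $\dot\QQ^G$-generic over $\V[G]$, and set $W=\V[G][h]$.

Let $j:\V\to M$ be the ultrapower embedding by $U$. Then $j$ is the identity on $\PP$, and the first $\kappa$ stages of $j(\PP)$ form $\PP$. In $M[G]$, define a problem $\varphi=(j(\lambda),R,\langle Y_\xi\mid\xi<\omega_1\rangle)$ by
\begin{align*}
x\mathrel{R}y&\iff\exists r\in G\ \ r\Vdash^M_{j(\PP)}\check x\leq_{j(\dot\QQ)}\check y,\\
x\in Y_\xi&\iff\exists r\in G\ \ r\Vdash^M_{j(\PP)}\check x\in j(\dot D_\xi).
\end{align*}

\begin{claim*}
In $M[G]$, some ssp partial order forces that $\varphi$ has a solution.
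\end{claim*}

\begin{proof}[Proof of the Claim]
If $x\leq y$ in $\dot\QQ^G$, then some $r\in G$ forces this, and $j(r)=r$ shows that $j(x)\mathrel{R}j(y)$. Similarly, $x\in\dot D_\xi^G$ implies $j(x)\in Y_\xi$. Hence $j[h]\in W$ is a solution of $\varphi$.

Every subset of $\omega_1$ in $\V[G]$ has a name in $\V_\kappa\subseteq M$. So $M[G]$ and $\V[G]$ have the same subsets of $\omega_1$, and they agree on which of these are stationary. Since $\dot\QQ^G$ is ssp in $\V[G]$, assumption (i) of Lemma \ref{lem:transfer} holds. Assumption (ii) follows from $\IH(U)$, because $W$ is a set-generic extension of $\V$. That lemma now yields the claim.
\end{proof}

In $M$, the cardinal $\kappa$ is inaccessible and falls under case (i) of the definition of $j(\PP)$. The corresponding cardinal $\sigma_\kappa$ of $M$ is supercompact in $M[G]$. By the claim and Lemma \ref{lem:shrink}, one summand of the lottery at stage $\kappa$ forces that $\varphi$ has a solution. Let $H\supseteq G$ be $j(\PP)$-generic over $M$ and choose this summand. Then $M[H]$ contains a solution $A$ of $\varphi$.

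Since $G\subseteq H$, the relation $R$ is included in the order of $j(\dot\QQ)^H$, and $Y_\xi\subseteq j(\dot D_\xi)^H$ for all $\xi<\omega_1$. So $A$ generates a filter on $j(\dot\QQ)^H$ that meets every $j(\dot D_\xi)^H$. But $j(p)=p\in H$ forces that there is no such filter, a contradiction.

Thus $\PP$ forces $\MM$. The last statement of the theorem follows from \cite[Theorem 4.8]{VW}.
\end{proof}

Together with Theorem \ref{thm:VW}, this gives an exact characterization. Its second case uses Gabriel Goldberg's theorem \cite{Goldberg} that, under the Ultrapower Axiom, every strongly compact cardinal is supercompact or a measurable limit of supercompact cardinals.

\begin{corollary}\label{cor:exact}
Let $\kappa$ be inaccessible, and assume that $\IH(U)$ holds for every normal measure $U$ on $\kappa$. Assume also that $\kappa$ is a limit of supercompact cardinals or that the Ultrapower Axiom holds. Then the following statements are equivalent:
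\begin{enumerate}
\item $\kappa$ is strongly compact.
\item Some standard iteration of length $\kappa$ forces $\kappa=\omega_2$ and $\MM$.
\item Some standard iteration of length $\kappa$ forces $\kappa=\omega_2$ and $\PFA$.
\item Some standard iteration of length $\kappa$ forces $\ISP(\kappa,\lambda)$ for all $\lambda\geq\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $\kappa$ is supercompact or a measurable limit of supercompact cardinals. Statement (ii) follows from \cite{FMS} in the first case and from Theorem \ref{thm:B} in the second. Clearly (ii) implies (iii), and (iii) implies (iv) by \cite[Theorem 4.8]{VW}. Finally, (iv) implies (i) by Theorem \ref{thm:VW}.
\end{proof}

\section{Open Questions}\label{sec:questions}

The hypothesis $\IH(U)$ enters the proof of Theorem \ref{thm:B} only through Lemma \ref{lem:transfer}. We were not able to eliminate it.

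\begin{question}
Does the conclusion of Lemma \ref{lem:transfer} hold if (ii) is weakened to the existence of a proper class of Woodin cardinals in $M$?
\end{question}

For $\lambda=\lambda^{<\kappa}$, the principle $\ISP(\kappa,\lambda)$ is derived in \cite{HLN} from \emph{internal AP $\lambda$-ineffability}. Our proof of Theorem \ref{thm:forward} bypasses this notion, and we do not obtain it for the remaining $\lambda$.

\begin{question}
If $\kappa$ is $\lambda$-ineffable and $\cof(\lambda)<\kappa$, does every approximating iteration of length $\kappa$ force that $\kappa$ is internally AP $\lambda$-ineffable?
\end{question}

\end{document}
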